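# The Exact Number of Random Measurements for Reliable Compressive Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, to first order, how many noisy Gaussian random measurements are needed to classify a high-dimensional signal with vanishing error probability. The noise level is fixed, the number of classes is arbitrary, and the class distributions need not be Gaussian, low-rank or of product form. For every bounded information-stable source, the threshold is an explicit function of two features of the uncompressed problem: i) the amount of white noise that the classification task tolerates; ii) the minimum mean-squared error of denoising the signal. The formula extends to finite mixtures of such sources. Without stability, the first feature alone fixes the threshold within a factor of one plus the signal-to-noise ratio. The results hold even for a one-bit label, which asymptotic mutual information formulas cannot resolve. For $L$ random Gaussian classes of rank $r$ with $1\ll\log L\ll r$, the threshold is an explicit constant times $\sqrt{r\log L}$, far below the $r+1$ measurements suggested by low-noise analysis.

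## I. Introduction

Compressive sensing acquires a signal through a few inner products with random vectors, and its central results say how many of them allow reconstruction [2], [3]. Often, however, the only purpose of the measurements is to decide which class the signal came from. This can take far fewer measurements than reconstruction [4].

The compressive classification literature has studied this saving in particular geometric models. Reboredo, Renna, Calderbank and Rodrigues [1] show that, for zero-mean Gaussian classes of rank $r$, $r+1$ random measurements drive the error to zero as the noise vanishes. They note that real data are neither Gaussian nor exactly low-rank, and they examine such data, and positive noise levels, experimentally. Reference [5] bounds the number of random subspaces that can be told apart from noisy features. Reference [6] gives conditions for two convex sets to remain disjoint after a random projection.

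A second line of work comes from statistical physics. For signals with independent entries, the replica method predicts that each entry is effectively seen through a Gaussian channel [7], [8]. The resulting mutual information formula was proved in [9], [10], and extensions to structured priors were postulated in [11]. For general priors, [12] bounds the cost of reconstruction by covering numbers. Sharp detection thresholds are known for special priors, such as binary sparse vectors [13].

These results do not locate the threshold for a general label. The error in a mutual information formula is small only relative to the number of measurements, whereas a label may carry one bit. Statements about individual entries do not control a label that depends on all of them. We therefore ask:

*How many random measurements does reliable classification require, for general class distributions and at a fixed noise level?*

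Suppose that the uncompressed signal can be classified in white noise when the signal-to-noise ratio (SNR) exceeds $t_c$, and not below it. Let $\mathrm{MMSE}(t)$ be the optimal denoising error at SNR $t$, and let $\sigma^2$ be the measurement noise variance. In the asymptotic sense of Theorem 1, the answer is

$$M^\star\sim\sup_{a<t_c}\ \inf_{b>t_c}\ \frac{\int_a^b\big(\sigma^2+\mathrm{MMSE}(t)\big)\,dt}{\log(b/a)} .$$

The proof trades measurements for white-noise observations, one small block at a time. It uses Gaussian conditioning as in [14], [15], the Hamilton–Jacobi viewpoint of [16], and averaging over a side channel as in [17]. The main new step, Lemma 3, shows that the part of a block that does not resemble white noise is dominated, for every label, by a small amount of extra SNR.

Section II defines the problem. Section III presents the rules for trading the two kinds of observation, and Section IV derives the thresholds. Section V gives examples, Section VI discusses the assumptions, and Section VII concludes. The longer proofs are in the Appendices.

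We write $\|\cdot\|$ for the Euclidean norm and $\log$ for the natural logarithm. The symbols $o_P$ and $O_P$ refer to probability as $n\to\infty$. Constants $K$ depend only on $\sigma$ unless stated otherwise, and may change from line to line. Estimators of the signal take values in the unit ball.

## II. Problem Statement

We use the measurement model

$$y=\Phi x+\sigma z, \tag{1}$$

where $x\in\mathbb R^N$ and $\sigma>0$ is fixed. The entries of $\Phi\in\mathbb R^{M\times N}$ and $z\in\mathbb R^M$ are independent standard Gaussians. A *source* is a joint law of $x$ and a label $C\in\{1,\dots,L\}$, independent of $(\Phi,z)$. The classifier knows this law and $\Phi$.

We consider a sequence of sources indexed by $n$, and take $M=\lfloor\alpha n\rfloor$. The index only sets the scale on which measurements are counted: $N$, $L$ and the source may depend on it arbitrarily. An observation is *reliable* if the error probability $P_e$ of the maximum *a posteriori* (MAP) classifier based on it tends to zero.

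The *reference model* consists of the uncompressed signal in white noise and one energy measurement:

$$u_t=tx+B_t,\qquad y_0=\|x\|^2+n^{-1/2}z_0. \tag{2}$$

Here $B$ is a standard Brownian motion in $\mathbb R^N$, $t$ is the SNR, and $z_0$ is standard Gaussian. The two thresholds are

$$\alpha_c=\inf\{\alpha:(\Phi,y)\text{ is reliable}\},\qquad \tau_c=\inf\{\tau:(u_{\tau n},y_0)\text{ is reliable}\}. \tag{3}$$

Our assumptions are the following.

**A.1** The signal satisfies $\|x\|\le1$.

**A.2** The source is *information stable*: for each $\tau\ge0$, the quantity $\frac1n\log\frac{p(u_{\tau n}|x)}{p(u_{\tau n})}$ converges in probability to a constant $i(\tau)$.

Any other bound in A.1 can be handled by rescaling, and events of vanishing probability can be discarded. Assumption A.2 is a law of large numbers that does not involve the label. It holds, for example, when $N=n$ and the entries of $\sqrt n\,x$ are independent with a common bounded law.

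By the I-MMSE relation [18], $i$ is concave, and $\mathrm{mmse}(\tau)=2i'(\tau)\in[0,1]$ is the limit of $\mathbb E\|x-\mathbb E[x|u_{\tau n}]\|^2$ wherever the derivative exists. Define

$$\Lambda(\tau)=\sup_{0<a<\tau}\ \inf_{b>\tau}\ \frac{\int_a^b(\sigma^2+\mathrm{mmse}(s))\,ds}{\log(b/a)}, \tag{4}$$

with $\Lambda(0)=0$ and $\Lambda(\infty)=\infty$. If $\tau(\sigma^2+\mathrm{mmse}(\tau))$ is continuous and nondecreasing, then $\Lambda(\tau)$ equals it. Otherwise, (4) flattens its nonmonotone parts by an equal-area rule in $\log\tau$, as in the Maxwell construction of coding theory [19].

## III. Information Density and Exchange Rules

We interpolate between (1) and (2). Let $\mathcal H(\alpha,\tau)$ consist of the first $\lfloor\alpha n\rfloor$ measurements, their rows of $\Phi$, and the path $(u_t)_{t\le\tau n}$, for which the endpoint is sufficient. The point $(\alpha,\tau)$ is *reliable* if $(\mathcal H(\alpha,\tau),y_0)$ is reliable. Increasing either coordinate preserves reliability. Put

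$$\imath(\alpha,\tau)=\frac1n\log\frac{p(\mathcal H(\alpha,\tau)|x)}{p(\mathcal H(\alpha,\tau))},\qquad D_n(x;\tau)=\mathbb E[\imath(0,\tau)\,|\,x],$$

$$H(v)=\tfrac12\log(1+v/\sigma^2),\qquad \psi(\lambda)=\tfrac12\big(\sigma^2\lambda-1-\log(\sigma^2\lambda)\big).$$

Then $\psi(\lambda)=\max_v\{H(v)-\lambda v/2\}$, attained at $\lambda=1/(\sigma^2+v)$.

The first lemma is the replica formula of [7]–[11]. It is only a tool here, and we prove it in the form that we need.

**Lemma 1.** *Under A.1, for all $\alpha,\tau\ge0$,*

$$\imath(\alpha,\tau)=\inf_{0<\lambda\le\sigma^{-2}}\{D_n(x;\tau+\alpha\lambda)+\alpha\psi(\lambda)\}+o_P(1).$$

*If A.2 also holds, then $\imath(\alpha,\tau)$ converges in probability to*

$$J(\alpha,\tau)=\min_{\lambda>0}\{i(\tau+\alpha\lambda)+\alpha\psi(\lambda)\}. \tag{5}$$

*Proof:* See Appendix A. ∎

The next two lemmas say that, once the signal is known up to squared error $v$, each further measurement is worth $1/(\sigma^2+v)$ units of SNR.

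**Lemma 2.** *Assume A.1.*

*(a) For $\alpha>0$, the point $(\alpha,0)$ is reliable if and only if $(\Phi,y)$ is reliable.*

*(b) Suppose that an estimator based on $\mathcal H(\alpha,\tau)$ satisfies $\|x-\hat x\|^2\le v+o_P(1)$. Let $\delta>0$ and $0<\lambda'<1/(\sigma^2+v)$. If $(\alpha,\tau+\delta\lambda')$ is reliable, then so is $(\alpha+\delta,\tau)$.*

*Proof:* See Appendix B. ∎

The reverse exchange requires that a little more SNR not reduce the error abruptly. Call $(\alpha,\tau)$ *$(v,\kappa)$-regular* if:

**R.1** An estimator based on $\mathcal H(\alpha,\tau)$ satisfies $\|x-\hat x\|^2=v+o_P(1)$.

**R.2** For each $0<h\le1/\kappa$, we have $\imath(\alpha,\tau+h)-\imath(\alpha,\tau)\ge hv/2-\kappa h^2-o_P(1)$.

**Lemma 3.** *Assume A.1. For all $\epsilon,\kappa>0$ there is $\delta_0=\delta_0(\epsilon,\kappa,\sigma)>0$ with the following property. Let $(\alpha,\tau)$ be $(v,\kappa)$-regular, let $\lambda=1/(\sigma^2+v)$, and let $0<\delta\le\delta_0$. If $(\alpha+\delta,\tau)$ is reliable, then so is $(\alpha,\tau+\delta(\lambda+\epsilon))$.*

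*Proof:* See Appendix C. ∎

We will make these exchanges along straight segments. Fix $\alpha_0>0$. A *minimizer at $\theta$* is a value of $\lambda$ that attains $J(\alpha_0,\theta)$ in (5). For each $\theta>0$ choose one, $\lambda_\theta$, and set

$$v_\theta=1/\lambda_\theta-\sigma^2,\qquad T_\theta(\alpha)=\theta+(\alpha_0-\alpha)\lambda_\theta .$$

**Lemma 4.** *Assume A.1 and A.2.*

*(a) We have $v_\theta\in[0,1]$. The map $\theta\mapsto\lambda_\theta$ is nondecreasing, and its limit $\lambda_{0+}$ is a minimizer at $0$.*

*(b) For each $\eta>0$ there is $\kappa$ such that $(\alpha,T_\theta(\alpha))$ is $(v_\theta,\kappa)$-regular for all $\theta>0$ and $0\le\alpha\le\alpha_0-\eta$.*

*(c) Fix $\tau\in[0,\infty]$. For all but at most one value of $\alpha_0$, every minimizer $\lambda$ at $0$ satisfies $\alpha_0\lambda>\tau$ if $\alpha_0>\Lambda(\tau)$, and $\alpha_0\lambda<\tau$ if $\alpha_0<\Lambda(\tau)$.*

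*Proof:* See Appendix D. ∎

## IV. Random Measurements

### A. Stable sources

**Theorem 1.** *Under A.1 and A.2, for any label and any number of classes,*

$$\alpha_c=\Lambda(\tau_c).$$

*Proof:* By Lemma 2(a), it suffices to study the points $(\alpha,0)$. We always choose $\alpha_0$ different from the exceptional value in Lemma 4(c) for $\tau=\tau_c$.

*Achievability.* Let $\alpha>\alpha_0>\Lambda(\tau_c)$, so that $\alpha_0\lambda_{0+}>\tau_c$. Choose small $\theta,\epsilon>0$ and a large integer $m$. Put $\delta=\alpha_0/m$ and

$$\tau_j=T_\theta(j\delta)+\delta\lambda_\theta+j\delta\epsilon,\qquad 0\le j\le m.$$

The point $(0,\tau_0)$ is reliable because $\tau_0\ge\alpha_0\lambda_{0+}$. For $j<m$,

$$\tau_j=\tau_{j+1}+\delta(\lambda_\theta-\epsilon),\qquad \tau_{j+1}\ge T_\theta(j\delta).$$

By Lemma 4(b), $\mathcal H(j\delta,\tau_{j+1})$ admits an estimator with squared error $v_\theta+o_P(1)$. Lemma 2(b) therefore carries reliability from $(j\delta,\tau_j)$ to $((j+1)\delta,\tau_{j+1})$.

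Thus $(\alpha_0,\tau_m)$ is reliable, where $\tau_m=\theta+\delta\lambda_\theta+\alpha_0\epsilon$ can be made arbitrarily small. One more application of Lemma 2(b), with $\hat x=0$ and $v=1$, shows that $(\alpha,0)$ is reliable.

*Converse.* Suppose that $(\alpha_1,0)$ is reliable, with $0<\alpha_1<\alpha_0<\Lambda(\tau_c)$. Then $\alpha_0\lambda_{0+}<\tau_c$. Take $\kappa$ from Lemma 4(b) with $\eta=\alpha_0-\alpha_1$. Given $\epsilon>0$, choose an integer $m$ with $\delta=\alpha_1/m\le\delta_0(\epsilon,\kappa,\sigma)$. Define

$$a_j=\alpha_1-j\delta,\qquad \theta_j=\epsilon+j\delta\epsilon,\qquad \tau_j=\theta_j+(\alpha_0-a_j+\delta)\lambda_{\theta_j}.$$

The point $(a_0,\tau_0)$ is reliable. Suppose that $(a_j,\tau_j)$ is reliable and $j<m$. Since $\tau_j=T_{\theta_j}(a_{j+1})$, Lemma 3 applies at $(a_{j+1},\tau_j)$. It shows that $(a_{j+1},\tau_j+\delta(\lambda_{\theta_j}+\epsilon))$ is reliable. By Lemma 4(a), the second coordinate of this point is at most $\tau_{j+1}$.

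By induction, $(0,\tau_m)$ is reliable. But $\tau_m\to\alpha_0\lambda_{0+}<\tau_c$ as $\epsilon,\delta\to0$, which is a contradiction. ∎

The theorem separates the task from the signal. The label enters only through $\tau_c$, while $\Lambda$ depends only on the law of $x$. Signal energy that cannot be denoised acts as extra measurement noise, whether or not it is related to the label.

### B. Mixtures of stable sources

Different classes may have different denoising curves, and a class may itself be a mixture.

**Theorem 2.** *Assume A.1. Suppose that the source is a mixture of a fixed number of components with fixed positive weights, and that each component satisfies A.2 and belongs to one class. Let $\Lambda_j$ be the function (4) of component $j$. Let $\tau_{jl}$ be the reference threshold for distinguishing component $j$ from component $l$. Then*

$$\alpha_c=\max_{j,l}\ \min\{\Lambda_j(\tau_{jl}),\Lambda_l(\tau_{jl})\},$$

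*where the maximum is over pairs of components in different classes.*

*Proof:* See Appendix E. ∎

The minimum appears because recognizing one member of a pair identifies the other by elimination.

### C. Arbitrary sources

**Theorem 3.** *Under A.1 alone, for any label and any number of classes,*

$$\sigma^2\tau_c\le\alpha_c\le(1+\sigma^2)\tau_c .$$

*Proof:* The upper bound is Lemma 2(b) at $(0,0)$, with $\hat x=0$ and $v=1$. For the lower bound, see Appendix F. ∎

By Theorem 1, the two bounds are attained when $\mathrm{mmse}\equiv0$ and $\mathrm{mmse}\equiv1$, respectively.

## V. Examples

### A. Low-rank Gaussian classes

Consider equiprobable classes $\mathcal N(0,P_c/r)$, where the $P_c$ project onto independent, uniformly distributed subspaces of dimension $r$. This is an instance of the model in [1]. Let $r/N\to\varrho<1$ and $1\ll\log L\ll r$, and take $n=\sqrt{r\log L}$.

Since $\log L=o(n)$, the information density equals that of a single class up to $o_P(1)$. The latter concentrates around $\frac r{2n}\log(1+\tau n/r)\to\tau/2$. Hence $\mathrm{mmse}\equiv1$ and $\Lambda(\tau)=(1+\sigma^2)\tau$. Also $\|x\|^2=1+O_P(r^{-1/2})$, so $y_0$ does not affect reliability, by rule (S) of Appendix B.

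Given $u_t$ with $t=\tau n$, the MAP classifier maximizes

$$t^{-1}\big(\|P_cu_t\|^2-\tfrac rN\|u_t\|^2\big).$$

For the true class, this statistic is $(1-\varrho+o_P(1))t$. For the other classes, given $u_t$, the statistics are independent centered and scaled beta variables with variance asymptotic to $2(1-\varrho)r$. By their Gaussian moderate deviations, their maximum is $(2+o_P(1))\sqrt{(1-\varrho)r\log L}$.

Thus $\tau_c=2/\sqrt{1-\varrho}$ for all subspaces outside an event of vanishing probability. Theorem 1 gives

$$M^\star\sim2(1+\sigma^2)\sqrt{\frac{r\log L}{1-\varrho}} .$$

This is $o(r)$. It does not contradict [1], where the dimensions are fixed and $\sigma\to0$. The error floor below $r+1$ measurements is positive, but above $M^\star$ it vanishes as the dimensions grow.

### B. A one-bit label

Let $x$ be uniform on $e^{Rn+o(n)}$ orthonormal vectors, split into two classes of equal size. For $\tau>2R$, the largest coordinate of $u_{\tau n}$ identifies $x$. For $\tau<2R$, the likelihood ratio of each class against pure noise is an average of independent lognormal variables, and it tends to one in probability.

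Hence $\tau_c=2R$ and $i(\tau)=\min\{\tau/2,R\}$. Evaluating (4) gives

$$\alpha_c=\frac{R}{\frac12\log(1+\sigma^{-2})}.$$

One bit therefore costs as many measurements as the whole signal, although Fano's inequality for the label yields only a constant lower bound on $M$.

## VI. Discussion: Role of the Assumptions

The energy measurement in (2) cannot be omitted. Let the two classes be uniform on spheres of radii $1$ and $1/2$, with $N\gg n^2$. Then $u_{\tau n}$ is asymptotically indistinguishable from pure noise, yet $\|y\|^2$ separates the classes for every $\alpha>0$. The theorems show that this one scalar is the only correction needed.

The equivalence concerns whether the error vanishes. It does not identify a nonzero limiting error, give a rate of convergence, or provide an efficient classifier. It also uses Gaussian kernels and a fixed positive noise level, and it does not cover the designed kernels of [1]. For sources outside Theorems 1 and 2, we obtain the bounds of Theorem 3 but not the exact constant.

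## VII. Conclusions

Reliable classification from random measurements reduces to two properties of the uncompressed signal: the noise tolerance of the task and the denoising curve. The reduction is exact to first order for stable sources and their finite mixtures. It holds within a factor $1+\sigma^{-2}$ for every bounded source.

## Appendix A: Proof of Lemma 1

Write $\mathcal H=\mathcal H(\alpha,\tau)$. For an estimator $\hat x$ based on $\mathcal H$, put $\xi=x-\hat x$.

### A. Preliminary estimates

*Concentration.* Let $\mu$ be the law of $x$, let $\phi_j$ be the rows of $\Phi$, and put $t=\tau n$. Then

$$n\imath=-\log\int\exp\Big(-\sum_j\frac{(z_j+\langle\phi_j,x-x'\rangle/\sigma)^2-z_j^2}{2}-\frac t2\|x-x'\|^2-\langle B_t,x-x'\rangle\Big)\mu(dx').$$

The conditional mean $\mathbb E[\imath|x]$ is a normalized relative entropy. By Jensen's inequality it lies in $[0,2(\alpha/\sigma^2+\tau)]$.

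The expression for $n\imath$ is 2-Lipschitz in $B_t$. Including its $j$th summand changes it by an amount between $-z_j^2/2$ and $\frac12\int(z_j+\langle\phi_j,x-x'\rangle/\sigma)^2\pi(dx')$, where $\pi$ is a probability measure independent of $(\phi_j,z_j)$. This change has bounded second moment. The Efron–Stein and Gaussian Poincaré inequalities [20] give

$$\mathrm{Var}(\imath\,|\,x)=O(1/n),\quad\text{uniformly in }x\text{ and }\mu. \tag{6}$$

In particular, $\imath$ is uniformly integrable.

*Increments.* New data $\mathcal O$ increase $n\imath$ by $\log[p(\mathcal O|x)/p(\mathcal O|\mathcal H)]$. For any conditional density $q$, Markov's inequality gives

$$\log q(\mathcal O|\mathcal H)\le\log p(\mathcal O|\mathcal H)+o_P(n). \tag{7}$$

The same argument shows that increments of $\imath$ are at least $-o_P(1)$. It also shows that conditioning the source on an event of probability at least $1/n$ changes $\imath$ by $o_P(1)$ under the conditioned law, because the new marginal density is at most $n$ times the old one.

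Let $\mathcal L$ be a list of at most $e^{cn}+1$ points that is determined by $\mathcal H$ and contains $\hat x$. In (7), take $q$ to be the uniform mixture of the laws of the next increment of $u$ at these points. Keeping only the point nearest to $x$ gives

$$\imath(\alpha,\tau+h)-\imath(\alpha,\tau)\le\tfrac h2\,\mathrm{dist}(x,\mathcal L)^2+c+o_P(1). \tag{8}$$

Next suppose that $\|\xi\|^2\le v+o_P(1)$. Let $q$ make each new residual $y_j-\langle\phi_j,\hat x\rangle$ an independent $\mathcal N(0,\sigma^2+v)$ variable. Then (7) and the law of large numbers give

$$\imath(\alpha+\delta,\tau)-\imath(\alpha,\tau)\le\delta H(v)+o_P(1). \tag{9}$$

*A criterion for R.1.* Suppose that, near $\tau>0$, the function $\imath(\alpha,\cdot)$ converges pointwise in probability to a deterministic function with derivative $v/2$ at $\tau$. Take $\hat x=\mathbb E[x|\mathcal H]$.

By [18], $\mathbb E\imath(\alpha,\cdot)$ is concave, with derivative $\frac12\mathbb E\|\xi\|^2$. Derivatives of concave functions converge wherever the limit is differentiable, so $\mathbb E\|\xi\|^2\to v$. On the other hand, (8) with $\mathcal L=\{\hat x\}$ and $h\downarrow0$ gives $\|\xi\|^2\ge v-o_P(1)$. Hence R.1 holds.

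The argument is unchanged if the limit is one of finitely many functions, selected with fixed probabilities, all with derivative $v/2$ at $\tau$.

### B. The residual has no preferred direction

**Lemma 5.** *Let $\beta,h>0$ and $c=h\beta^2/8$. Assume R.1 and*

$$\imath(\alpha,\tau+h)-\imath(\alpha,\tau)\ge\tfrac h2(v-\beta^2/2)-o_P(1).$$

*There is an event $\mathcal A$, determined by $(x,\mathcal H)$ and of probability tending to one, on which $\|\xi\|^2\to v$ uniformly and for which the following holds. The law $\nu$ of $\xi$ given $\mathcal H$ and $\mathcal A$ satisfies*

$$\nu\{\langle e,\xi\rangle>\beta\}\le2e^{-cn}\quad\text{for every unit vector }e. \tag{10}$$

*Proof:* Given $\mathcal H$, repeatedly remove a half-space $\{\langle e,\xi\rangle>\beta\}$ whose remaining posterior mass exceeds $e^{-cn}$. This stops after at most $e^{cn}$ steps. For measurability, choose $e$ from a countable dense set; the final bound extends to all $e$ by Fatou's lemma.

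Let $\mathcal L$ consist of $\hat x$ and the points $\hat x+\beta e$ for the chosen directions. On the removed set, $\mathrm{dist}(x,\mathcal L)^2\le\|\xi\|^2-\beta^2$. There, (8) bounds the increment by $\frac h2(v-3\beta^2/4)+o_P(1)$. By the hypothesis, the removed set must have vanishing probability.

Also remove the event $|\|\xi\|^2-v|>\epsilon_n$, where $\epsilon_n\to0$ slowly. Finally, remove all values of $\mathcal H$ for which less than half of the posterior mass remains. What is left is $\mathcal A$. ∎

### C. Sources with a deterministic limit

Suppose first that $\imath$ converges in probability at every point to some deterministic function $J$. We show that $J$ satisfies (5) with $i=J(0,\cdot)$.

By (8) and (9) with $\hat x=0$, $J$ is Lipschitz. It is concave in $\tau$. Wherever $V=2\partial_\tau J$ exists, it is the limiting minimum mean-squared error, so it is nonincreasing in both variables.

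Fix such a point with $\tau>0$, and let $v=V(\alpha,\tau)$. Then R.1 holds, and Lemma 5 applies for every $\beta$ once $h$ is small. Add $k=\delta n+O(1)$ measurements, and let $q$ be as in (9).

Put $s_0^2=\sigma^2+v$. For one measurement, let $\ell_\xi$ be the likelihood ratio against $q$. A Gaussian integral gives

$$\mathbb E_q[\ell_\xi\ell_{\xi'}]=\Big[\Big(1-\frac{\langle\xi,\xi'\rangle}{s_0^2}\Big)^2-\frac{(\|\xi\|^2-v)(\|\xi'\|^2-v)}{s_0^4}\Big]^{-1/2}.$$

For small $\beta$ and large $n$, this is at most $K$ on the support of $\nu\otimes\nu$. It is at most $e^{K\beta}$ when $\langle\xi,\xi'\rangle\le2\beta$. By (10), the likelihood ratio $p(\mathcal O|\mathcal H,\mathcal A)/q$ of the whole block has second moment at most

$$e^{K\beta k}+2e^{-cn}K^k .$$

For small $\delta$ and large $n$, this is at most $2e^{K\beta k}$. Markov's inequality and (7), applied under the law conditioned on $\mathcal A$, give

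$$\log[p(\mathcal O|\mathcal H)/q]\le K\beta k+o_P(n).$$

Since $\log[p(\mathcal O|x)/q]=kH(v)+o_P(n)$, the increment of $J$ is at least $\delta(H(v)-K\beta)$. Together with (9), this proves

$$\nabla J=(H(V),V/2)\quad\text{almost everywhere}. \tag{11}$$

Next we show that $J$ is jointly concave. The bounded monotone function $V$ has locally bounded variation. By Vol'pert's chain rule [21, Theorem 3.96], there is a bounded Borel scalar function $g$ such that $\nabla H(V)=g\nabla V$ as measures. Symmetry of distributional second derivatives gives $\partial_\alpha V=2g\,\partial_\tau V$. Hence

$$\nabla^2J=\tfrac12(\partial_\tau V)\begin{pmatrix}4g^2&2g\\2g&1\end{pmatrix}\preceq0 .$$

By (11), $\partial_\alpha J-\lambda\partial_\tau J\le\psi(\lambda)$ almost everywhere. Integrating along lines and using continuity gives $J(\alpha,\tau)\le i(\tau+\alpha\lambda)+\alpha\psi(\lambda)$ for all $\lambda>0$.

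At a point of differentiability where (11) holds, take $\lambda=1/(\sigma^2+V)$. The tangent plane lies above $J$, so

$$i(\tau+\alpha\lambda)\le J(\alpha,\tau)-\alpha H(V)+\alpha\lambda V/2=J(\alpha,\tau)-\alpha\psi(\lambda).$$

Thus (5) holds almost everywhere, and everywhere by continuity. Values $\lambda>\sigma^{-2}$ never lower the minimum, because both terms are nondecreasing there.

### D. General sources

Suppose that the first assertion of Lemma 1 fails at a point $P_0$. By (6), along a subsequence, $\mathbb E[\imath(P_0)|x]$ differs from the stated infimum by more than some $\eta>0$ on a set of probability at least $\eta$.

The conditional means are bounded. By the pigeonhole principle and a diagonal argument, along a further subsequence this set has subsets $A_n$ of probability at least $1/n$ with the following property. For $P=P_0$ and every rational point $P$, $\mathbb E[\imath(P)|x]$ converges uniformly on $A_n$ to a constant $J(P)$.

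Condition the source on $A_n$. By (6) and the remark after (7), its information density converges to $J$ at these points. The increment bounds extend the convergence to all points, so Part C applies.

The functions $D_n(x;\cdot)$ are nondecreasing and $J(0,\cdot)$ is continuous. They therefore converge to $J(0,\cdot)$ locally uniformly, and uniformly for $x\in A_n$. The infimum then converges to $J(P_0)$, a contradiction.

Under A.2, (6) and monotonicity give $D_n(x;\cdot)\to i$ locally uniformly in probability. This proves the second assertion. ∎

## Appendix B: Proof of Lemma 2

### A. Changes that preserve reliability

Suppose that two joint laws of $(C,x,\text{data})$ have a log-likelihood ratio that is bounded in probability under both. They are then mutually contiguous [22, Chapter 6], so the same classifiers have vanishing error under both. This gives two rules.

**(G)** Consider data that are Gaussian with identity covariance, given $x$ and the earlier data. Reliability is unchanged if their mean is shifted by a vector of norm $O_P(1)$. It is also unchanged if their variance in one direction is multiplied by a factor bounded away from zero and infinity.

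**(S)** Suppose that a scalar function of $x$ and the data can be estimated from the data with error $O_P(n^{-1/2})$. Then observing it in Gaussian noise with variance of order $1/n$ does not affect reliability. Indeed, (G) allows the scalar to be replaced by its estimate.

Part (a) follows from (S), since $\|y\|^2/M-\sigma^2=\|x\|^2+O_P(n^{-1/2})$.

### B. Decomposition of a block

Consider the $k=\delta n+O(1)$ measurements that follow $\mathcal H(\alpha,\tau)$. Put

$$\xi=x-\hat x,\qquad s^2=\sigma^2+\|\xi\|^2,\qquad w=\xi/s .$$

Then $\|w\|\le\rho:=2/\sqrt{4+\sigma^2}<1$.

Given $\xi$, the residuals $\tilde y_j=y_j-\langle\phi_j,\hat x\rangle$ are independent $\mathcal N(0,s^2)$ variables. Given these as well, the rows $\phi_j$ are independent $\mathcal N(\tilde y_jw/s,\,I-ww^T)$ vectors.

Rotate the block so that $\tilde y$ points along the first axis. The original direction of $\tilde y$ is independent of everything else and can be discarded. What remains is:

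- the scalar $\hat s=\|\tilde y\|/\sqrt k$;
- one row with law $\mathcal N(\sqrt k(\hat s/s)w,\,I-ww^T)$;
- $k-1$ independent *null rows* with law $\mathcal N(0,I-ww^T)$.

The law of $\sqrt k(\hat s-s)$ is within $o(1)$ of $\mathcal N(0,s^2/2)$ in total variation, uniformly in $\xi$. By (G), the block can therefore be replaced by

$$\hat s=s+k^{-1/2}z',\qquad \sqrt k\,w+Z,\qquad k-1\text{ null rows}, \tag{12}$$

where $z'$ and $Z$ are independent standard Gaussians.

Since $\sqrt k\,|1/s-1/\hat s|=O_P(1)$, rule (G) also lets us replace $\sqrt k\,w$ by $\sqrt k\,\xi/\hat s$. The result is a white-noise observation of $x$ at the known SNR $k/\hat s^2$.

Under the hypotheses of part (b), this SNR exceeds $\delta\lambda'n$ with probability tending to one. Adding noise then simulates the continuation of $u$ up to time $(\tau+\delta\lambda')n$. This proves (b). ∎

## Appendix C: Proof of Lemma 3

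We must show that the null rows in (12) can be replaced by a little more SNR. They are not close to pure noise, so we compare their effect on the label.

Let $f\in\mathbb R^L$ be the indicator vector of $C$. The *score* of an observation is $S=\mathbb E\|\mathbb E[f|\text{data}]\|^2$. It satisfies $P_e\le1-S\le2P_e$, so reliability is equivalent to $S\to1$. New data increase $S$ by the mean squared change in the posterior mean of $f$.

### A. One null row

Let $\pi$ be a law of $(f,w)$ with $\|w\|\le\rho$. Starting from $\pi$, let $G_*$ be the gain in score from one null row. Let $G_t$ be the gain from observing $\sqrt t\,w+Z$.

**Lemma 6.** *Let $0<\omega\le(1-\rho^2)/8$ and let $\bar d\ge2$ be an integer. Suppose that independent samples from $\pi$ satisfy $\mathbb P(|\langle w,w'\rangle|>\omega)\le e^{-\bar d/\omega}$. Then*

$$G_*\le K\sum_{d=2}^{\bar d}(30\omega)^d\,G_{d/\omega}+K\rho^{\bar d}. \tag{13}$$

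*Proof:* Let $\mathbb E_0$ and $\|\cdot\|_p$ refer to a standard Gaussian vector $\phi$. Define the Hermite polynomials $h_d(w;\phi)$ by

$$e^{\sqrt t\langle w,\phi\rangle-t\|w\|^2/2}=\sum_{d\ge0}\frac{t^{d/2}}{\sqrt{d!}}\,h_d(w;\phi). \tag{14}$$

Different degrees are orthogonal, and $\mathbb E_0[h_d(w;\phi)h_d(w';\phi)]=\langle w,w'\rangle^d$. Put

$$a_d(\phi)=\mathbb E_\pi[(f-\mathbb E_\pi f)h_d(w;\phi)],\qquad A_d=\|a_d\|_2\le2\rho^d .$$

Gaussian hypercontractivity states that a polynomial of degree $d$ has $L^4$ norm at most $3^{d/2}$ times its $L^2$ norm [23, Chapter 5]. Applying it to each coordinate and using Minkowski's inequality gives $\|a_d\|_4\le3^{d/2}A_d$.

*The white-noise observation.* Let $\tilde\ell$ be the $\pi$-average of (14). Let $\tilde\Delta(\phi)$ be the change in the posterior mean of $f$. Then

$$\tilde\ell\tilde\Delta=\sum_d\frac{t^{d/2}}{\sqrt{d!}}a_d,\qquad G_t=\mathbb E_0[\tilde\ell\|\tilde\Delta\|^2].$$

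Two applications of Cauchy–Schwarz give

$$\frac{t^{d/2}}{\sqrt{d!}}A_d^2=\mathbb E_0[\tilde\ell\langle\tilde\Delta,a_d\rangle]\le G_t^{1/2}\|\tilde\ell\|_2^{1/2}\,3^{d/2}A_d .$$

Take $t=d/\omega$ with $1\le d\le\bar d$. The hypothesis gives $\|\tilde\ell\|_2^2=\mathbb Ee^{t\langle w,w'\rangle}\le2e^d$. Since $d!\le d^d$ and $3\sqrt e<5$, we obtain

$$A_d^2\le2(5\omega)^dG_{d/\omega}. \tag{15}$$

*The null row.* Its likelihood ratio against a standard Gaussian vector is

$$\ell_w(\phi)=(1-\|w\|^2)^{-1/2}\exp\Big(-\frac{\langle w,\phi\rangle^2}{2(1-\|w\|^2)}\Big)=\sum_dc_d\,h_d(w;\phi).$$

Here $c_d=0$ for odd $d$, and $c_{2l}^2=4^{-l}\binom{2l}{l}\le1$.

Let $\ell=\mathbb E_\pi\ell_w$ and $\Gamma=\mathbb E_\pi ww^T$. The trace of $\Gamma$ is at most one. Its operator norm is at most $(\mathbb E\langle w,w'\rangle^2)^{1/2}\le2\omega$. By Jensen's inequality,

$$\mathbb E_0\ell^{-2}\le\mathbb E_0\exp\Big(\frac{\phi^T\Gamma\phi}{1-\rho^2}\Big)=\det\Big(I-\frac{2\Gamma}{1-\rho^2}\Big)^{-1/2}\le K .$$

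Let $\Delta(\phi)$ be the change in the posterior mean of $f$, so that $\|\Delta\|\le2$. Because $a_0=0$ and $c_1=0$,

$$G_*=\mathbb E_0[\ell\|\Delta\|^2]=\sum_{d\ge2}c_d\,\mathbb E_0\langle a_d,\Delta\rangle .$$

A term with $d\le\bar d$ is at most

$$G_*^{1/2}\|\ell^{-1}\|_2^{1/2}\|a_d\|_4\le KG_*^{1/2}3^{d/2}A_d .$$

A term with $d>\bar d$ is at most $2A_d\le4\rho^d$. Solving for $G_*$ and applying Cauchy–Schwarz gives

$$G_*\le K\Big(\sum_{d=2}^{\bar d}3^{d/2}A_d\Big)^2+K\rho^{\bar d}\le K\sum_{d=2}^{\bar d}6^dA_d^2+K\rho^{\bar d}.$$

Now (15) proves (13). ∎

The sum in (13) starts at degree two. For this reason, its cost in SNR will be $O(\omega)$ per row.

### B. All the null rows

Put $\epsilon_1=\min\{1,\sigma^2\epsilon/2\}$, so that $(1+\epsilon_1)\lambda<\lambda+\epsilon$. With $K$ from (13), choose $\omega<\min\{1/30,(1-\rho^2)/8\}$ so small that

$$\zeta:=K\sum_{d\ge2}(30\omega)^d\,\frac d\omega\le\frac{\epsilon_1}2 .$$

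Set $\beta=\sigma\omega$ and $h=\min\{1,\beta^2/4\}/\kappa$. By R.2, Lemma 5 applies, with $c>0$ depending only on $\epsilon,\kappa,\sigma$. We condition on its event $\mathcal A$. This affects neither reliability nor the conditional law of new data given $(x,\mathcal H)$.

Let $\mathcal E_{j,t}$ consist of $\mathcal H$, $y_0$, the scalar $\hat s$ from (12), $j$ null rows, and $\sqrt t\,w+Z$. Let $S(j,t)$ be its score.

Take $j\le k$ and $t\le2k$. Given $\mathcal H$ and $x$, compare the remaining data with independent standard Gaussians. For large $n$, the likelihood ratio has second moment at most

$$Kn(1-\rho^4)^{-k/2}e^{2k}\le e^{K_1k},$$

where $K_1$ depends only on $\sigma$. The three factors account for the two scalars, the null rows and the white-noise observation. Choose $\delta_0=c/(4K_1)$.

Let $e$ be any unit vector computed from $\mathcal E_{j,t}$ and independent randomness. Under the standard Gaussian law, $e$ is independent of $\xi$ given $\mathcal H$. Hence (10) and Cauchy–Schwarz give, under the true law,

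$$\mathbb P(\langle e,\xi\rangle>\beta)\le(2e^{K_1k-cn})^{1/2}\le e^{-cn/4}.$$

Apply this to $e=\pm w'/\|w'\|$, where $w'$ is a sample from the posterior. Since $s\ge\sigma$ and $\|w'\|\le1$,

$$\mathbb P(|\langle w,w'\rangle|>\omega)\le2e^{-cn/4}.$$

Take $\bar d=\lceil2\log n/\log(1/\rho)\rceil$. By Markov's inequality, the posterior satisfies the hypothesis of Lemma 6 except with probability $O(n^{-2})$. Averaging (13) gives, uniformly for $j<k$ and $t\le2k$,

$$S(j+1,t)-S(j,t)\le K\sum_{d=2}^{\bar d}(30\omega)^d\big[S(j,t+d/\omega)-S(j,t)\big]+O(n^{-2}). \tag{16}$$

From here on, implied constants may depend on all fixed parameters. Let $\chi$ be a smooth probability density supported in $(0,1)$, and put

$$\bar S(j,t)=\int S(j,t+\epsilon_1ka/2)\,\chi(a)\,da .$$

Since $S$ lies in $[0,1]$ and is nondecreasing in $t$, we have $\partial_t\bar S\ge0$ and $\partial_t^2\bar S=O(n^{-2})$. Average (16) against $\chi$ and use Taylor's formula, noting that $\sum_d(30\omega)^dd^2<\infty$. For $t\le3k/2$, this gives

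$$\bar S(j+1,t)\le\bar S(j,t)+\zeta\,\partial_t\bar S(j,t)+O(n^{-2})\le\bar S(j,t+\zeta)+O(n^{-2}).$$

Iterating $k$ times yields

$$S(k,k)\le\bar S(k,k)\le\bar S(0,k+\zeta k)+O(1/n)\le S(0,(1+\epsilon_1)k)+O(1/n). \tag{17}$$

### C. Completion of the proof

If $(\alpha+\delta,\tau)$ is reliable, then (12) shows that $\mathcal E_{k,k}$ is reliable. By (17), so is $\mathcal E_{0,(1+\epsilon_1)k}$. We now drop the conditioning on $\mathcal A$.

By (G), we may replace $w$ by $\xi/\hat s$ in the white-noise observation. Its SNR is then

$$(1+\epsilon_1)k/\hat s^2=(1+\epsilon_1)\delta\lambda n\,(1+o_P(1)).$$

This is below $\delta(\lambda+\epsilon)n$ with probability tending to one. Therefore $\mathcal H(\alpha,\tau+\delta(\lambda+\epsilon))$, together with $y_0$ and $\hat s$, is reliable.

It remains to remove $\hat s$. We have

$$s^2=\sigma^2+\|x\|^2-2\langle x,\hat x\rangle+\|\hat x\|^2 .$$

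The measurement $y_0$ estimates $\|x\|^2$ within $O_P(n^{-1/2})$. The new increment of $u$, whose noise is independent of $\hat x$, estimates $\langle x,\hat x\rangle$ to the same accuracy. Since $s\ge\sigma$, rule (S) removes $\hat s$. ∎

## Appendix D: Proof of Lemma 4

Let $a=\alpha_0-\alpha>0$. Formula (5) and the convexity of $\psi$ imply

$$J(\alpha,\tau)\ge J(\alpha_0,\theta)-a\,\psi\big((\tau-\theta)/a\big),\qquad\tau>\theta. \tag{18}$$

Equality holds at $\tau=T_\theta(\alpha)$, because

$$J(\alpha,T_\theta(\alpha))\le i(\theta+\alpha_0\lambda_\theta)+\alpha\psi(\lambda_\theta)=J(\alpha_0,\theta)-a\psi(\lambda_\theta).$$

The function $J(\alpha,\cdot)$ is concave, with slopes in $[0,1/2]$. A smooth function touches it from below at $T_\theta(\alpha)$. It is therefore differentiable there, with derivative $-\psi'(\lambda_\theta)=v_\theta/2$. In particular, $v_\theta\in[0,1]$.

The criterion in Appendix A gives R.1. For $\lambda\ge\lambda_\theta$ we have $\psi''(\lambda)\le(1+\sigma^2)^2/2$. Taylor's formula in (18) then gives R.2 with $\kappa=(1+\sigma^2)^2/(4\eta)$. This proves (b).

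Taking $\alpha=0$ shows that $i'(\theta+\alpha_0\lambda_\theta)=v_\theta/2$. By (5) and the concavity of $i$,

$$J(\alpha_0,\theta')\le J(\alpha_0,\theta)+\tfrac12v_\theta(\theta'-\theta)\quad\text{for all }\theta'\ge0. \tag{19}$$

Adding this to the same inequality with $\theta$ and $\theta'$ exchanged shows that $v_\theta$ is nonincreasing. By continuity, $\lambda_{0+}$ is a minimizer at $0$. This proves (a).

For (c), $\lambda$ is a minimizer at $0$ exactly when $\tau^*=\alpha_0\lambda$ minimizes

$$F(s)=2i(s)+\sigma^2s-\alpha_0\log s .$$

The ratio in (4) equals $\alpha_0+(F(b)-F(a))/\log(b/a)$. If $\tau^*>\tau$, the choice $b=\tau^*$ gives $\Lambda(\tau)\le\alpha_0$. If $\tau^*<\tau$, the choice $a=\tau^*$ gives $\Lambda(\tau)\ge\alpha_0$.

Finally, $i$ is differentiable at any minimizer, and $\tau^*(\sigma^2+2i'(\tau^*))=\alpha_0$. Thus $\tau^*=\tau$ is possible for at most one value of $\alpha_0$. ∎

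## Appendix E: Proof of Theorem 2

The source is reliable exactly when every pair of components from different classes can be reliably distinguished. It therefore suffices to treat two equiprobable components, labeled $C=1,2$, with reference threshold $\tau_c$.

Let $J_1,J_2$ be their functions (5). By Lemma 1 and the remark after (7), $\imath=J_C+o_P(1)$.

The information density can be estimated from the data. Indeed, the law of large numbers gives

$$\imath(\alpha,\tau)=\frac{y_0}2\Big(\frac\alpha{\sigma^2}+\tau\Big)-\frac1n\log\frac{p(\mathcal H)}{p(\mathcal H|x=0)}+o_P(1). \tag{20}$$

Consequently, $J_1=J_2$ at every point that is not reliable.

Suppose that $\lambda_\theta$ is a minimizer at $\theta$ for both components. Then (18) holds for both $J_1$ and $J_2$, with equality on the same segment. The proof of Lemma 4(b) therefore applies to their mixture.

*Converse.* Let $\alpha_0<\min\{\Lambda_1(\tau_c),\Lambda_2(\tau_c)\}$ avoid the exceptional values. By Lemma 4(c) and compactness, for small $\theta$ every minimizer of either component satisfies $\theta+\alpha_0\lambda<\tau_c$.

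The two objective functions agree on that range, since $J_1(0,\tau)=J_2(0,\tau)$ for $\tau<\tau_c$. They thus have the same minimizers, and the converse proof of Theorem 1 applies.

*Achievability.* Let $\alpha>\alpha_0>\Lambda_1(\tau_c)$, with $\alpha_0$ not exceptional, and suppose that $(\alpha,0)$ is not reliable. By Lemma 2(b) with $v=1$, the point $(\alpha_0,\theta)$ is not reliable for any small $\theta$. Hence $J_1(\alpha_0,\cdot)=J_2(\alpha_0,\cdot)$ near zero.

Choose an arbitrarily small $\theta>0$ at which this common concave function is differentiable. By (19), its derivative determines $\lambda_\theta$ for both components. The achievability proof of Theorem 1 now shows that $(\alpha,0)$ is reliable, a contradiction. The same argument applies to $\Lambda_2$. ∎

## Appendix F: Proof of Theorem 3

Suppose that $(\alpha_1,0)$ is reliable and $\tau_1>\alpha_1/\sigma^2$. Assume, for a contradiction, that the error at $(0,\tau_1)$ exceeds some $\eta>0$ along a subsequence.

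By (6) and (20), which need only A.1, the reference data at $\tau_1$ consistently estimate $D_n(x;\tau)$ for each $\tau\le\tau_1$. Enumerate the rationals in $[0,\tau_1]$. Round the values of $D_n(x;\cdot)$ at the first $l$ of them to a grid of mesh $1/l$. This partitions the signals into cells.

For fixed $l$ and a uniformly random grid offset, the cell of $x$ can be decoded with vanishing error. Hence we can choose offsets, and let $l\to\infty$ slowly, so that there are at most $\sqrt n$ cells and the decoding error still vanishes.

Revealing the cell therefore leaves an average reference error of at least $\eta-o(1)$, while the error at $(\alpha_1,0)$ still tends to zero. Cells of probability below $1/n$ have total probability $o(1)$. So we can select, for each large $n$ in the subsequence, a cell such that:

- its probability is at least $1/n$;
- the conditional error at $(0,\tau_1)$ is at least $\eta/2$;
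- the conditional error at $(\alpha_1,0)$ tends to zero.

Condition the source on this cell. By (6) and the remark after (7), along a further subsequence it satisfies A.2 on $[0,\tau_1]$. Extend the limit $i$ as a constant beyond $\tau_1$, and define $J$ by (5). The first assertion of Lemma 1 gives $\imath\to J$ throughout the triangle $\tau+\alpha/\sigma^2\le\tau_1$.

Choose $\alpha_0\in(\alpha_1,\sigma^2\tau_1)$. Since $\lambda_\theta\le\sigma^{-2}$, the segments $(\alpha,T_\theta(\alpha))$ stay at a positive distance from the sloping side of this triangle for all small $\theta$. Lemma 4(b) therefore holds for them, after increasing $\kappa$.

The induction in the converse proof of Theorem 1 now gives a reliable point $(0,\tau_m)$ with

$$\tau_m\le\theta_m+(\alpha_0+\delta)/\sigma^2<\tau_1$$

for small $\epsilon$ and $\delta$. This contradicts the choice of the cell. Hence $\tau_c\le\alpha_c/\sigma^2$. ∎
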